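\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand\sA{{\mathcal A}}
\newcommand\sH{{\mathcal H}}
\newcommand\sI{{\mathcal I}}
\newcommand\sJ{{\mathcal J}}
\newcommand\sL{{\mathcal L}}
\newcommand\sM{{\mathcal M}}
\newcommand\sO{{\mathcal O}}
\newcommand\bL{{\mathbb L}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\Pico{{\rm Pic}^{\circ}}
\newcommand\et{\chi_{\rm top}}

\title[Threefolds with vanishing second Betti number]{The Euler characteristic of threefolds with vanishing second Betti number and positive algebraic dimension}
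\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a compact complex threefold with $b_2(X)=0$ and algebraic dimension $a(X)>0$. Campana, Demailly and Peternell asserted in \cite{CDP98} that $c_3(X)=0$. Their corrigendum \cite{CDP20} proves this when some meromorphic function on $X$ has a point of indeterminacy. In the other case it states that $c_3(X)\le 0$, provided $H^1(X,\bZ)=H^2(X,\bZ)=0$. This second statement is contradicted by the complex structure on $S^6$ found by Alp\"oge and Claude \cite{AC26}, \cite{En26}, which has algebraic dimension one.

Here we determine the possible values of $c_3(X)$, with no further assumption on $X$. The inequality holds in the opposite direction: $c_3(X)$ is twice the number of rational surfaces in $X$.

\section{Statement of the results}

Manifolds are connected. A \emph{surface in $X$} is an irreducible reduced compact subspace of dimension two. It is \emph{rational} if its desingularizations are. Recall that $c_3(X)=\et(X)$.

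\begin{theorem}\label{MT1}
Let $X$ be a compact complex threefold with $b_2(X)=0$ and $a(X)>0$. Then one of the following holds.
\begin{enumerate}
\item $c_3(X)=0$, the rational cohomology of $X$ is that of $S^1\times S^5$ or of $S^3\times S^3$, and $X$ contains no rational surface.
\item $c_3(X)=2$, the rational cohomology of $X$ is that of $S^6$, and $X$ contains exactly one rational surface $S$. Moreover $a(X)=1$, the algebraic reduction is a holomorphic map $X\to\bP_1$, and $S$ is non-normal and is the support of a fiber.
\end{enumerate}
\end{theorem}

The list cannot be shortened: the three types are realized by Hopf threefolds, by Calabi--Eckmann threefolds and by \cite{AC26}.

\begin{corollary}\label{cor:sums}
Let $X$ be a compact complex threefold.
\begin{enumerate}
\item If $X$ is homeomorphic to a connected sum of $k\ge2$ copies of $S^3\times S^3$, then $a(X)=0$.
\item If $X$ is homeomorphic to $S^6$, then either $a(X)=0$ or $X$ contains exactly one rational surface.
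\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $b_2(X)=0$, and $c_3(X)$ equals $2-2k<0$, respectively $2$.
\end{proof}

Honda and Viaclovsky \cite{HV24} showed that a threefold with $b_1=b_2=0$ and $c_3\ne0$ has no holomorphic map onto a two-dimensional complex space, leaving open maps onto curves. For the manifolds in (1), which include the threefolds of Clemens, Friedman and Lu--Tian, these are now excluded as well.

Only a part of the condition $b_2(X)=0$ is needed, namely
\begin{equation}\tag{H}
c_1(X)\ \text{and the classes of all divisors on $X$ vanish in}\ H^2(X,\bQ).
\end{equation}

\begin{theorem}\label{MT2}
Let $X$ be a compact complex threefold with $a(X)>0$ which satisfies {\rm (H)}. Then the number $r(X)$ of rational surfaces in $X$ is finite, and
$$c_3(X)=2\,r(X),\qquad \chi(X,T_X\otimes\sM)=r(X)\quad\text{for all }\sM\in\Pico(X).$$
If $r(X)>0$, then $a(X)=1$, the algebraic reduction $f:X\to C$ is holomorphic, and every surface in $X$ lies in a fiber. Each rational surface is non-normal and is the support of a fiber.
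\end{theorem}

Theorem \ref{MT1} follows at once. If $b_2(X)=0$, then $2r(X)=2-2b_1(X)-b_3(X)$, so that $(r,b_1,b_3)$ is $(0,1,0)$, $(0,0,2)$ or $(1,0,0)$. In the last case $C\simeq\bP_1$ because $b_1(X)=0$.

We briefly compare with earlier work. The case of a non-holomorphic meromorphic function is \cite[Thm.~2.1]{CDP20} and \cite[Thm.~3.1]{LRS18}, so what is new is the case of a holomorphic algebraic reduction. Its treatment in \cite{CDP20} uses \cite[Lemma 3.2]{CDP98}. That lemma fails in the presence of monodromy, as Honda and Viaclovsky observed (see \cite{Pe26}), and we do not use it. Further examples with $a(X)>0$ on $S^6$ and on rational homology spheres are given in \cite{Vi26a} and \cite{Ya26}. Examples with $a(X)=0$ on $S^6$ and on all connected sums of copies of $S^3\times S^3$ are given in \cite{Vi26b}. None of these constructions enters our proofs.

Theorem \ref{MT2} will be deduced from a statement on individual fibers.

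\begin{proposition}\label{prop:main}
Assume {\rm (H)}, that $a(X)=1$, and that the algebraic reduction $f:X\to C$ is holomorphic. Then $\et(X_c)=2$ if the support of the fiber $X_c$ is an irreducible rational surface, and $\et(X_c)=0$ otherwise.
\end{proposition}

The idea is that near each fiber there is a unitary local system of rank one which has no cohomology on the nearby smooth fibers. With these coefficients $X_c$ satisfies Poincar\'e duality in real dimension six. For an irreducible fiber, comparing types in this duality gives $\et(X_c)=2-2g$ if the fiber is birationally ruled over a curve of genus $g$. All other fibers turn out to have Euler characteristic zero. The last step is to exclude $g\ge2$, which we do by intersection theory on an infinite cyclic covering. Our general reference for surfaces is \cite{BHPV04}.

\section{Generic vanishing and the non-holomorphic case}

Throughout, $X$ is a compact complex threefold satisfying (H). For a surface $S$, let $\eta:\tilde S\to S$ be the normalization, $\hat S\to\tilde S$ the minimal desingularization and $\nu:\hat S\to S$ the composition. We often omit the symbols for restriction and pull-back.

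The group $\Pico(X)$ is the image of $H^1(X,\sO_X)$ in ${\rm Pic}(X)$. A property holds for \emph{general} $\sM\in\Pico(X)$ if it holds outside a proper analytic subset of $H^1(X,\sO_X)$. By (H), the bundles $\omega_X$ and $\sO_X(D)$ have positive powers in $\Pico(X)$. By Riemann--Roch,
\begin{equation}\label{eq:RR}
\chi(D,B)=\chi(X,B)-\chi(X,B(-D))=0
\end{equation}
for every vector bundle $B$ on $X$ and every effective divisor $D$.

\begin{definition}
A surface $S\subset X$ is \emph{negligible} if there is $\sA\in\Pico(X)$ with $\nu^*\sA\simeq\sO_{\hat S}(G)$ for some effective divisor $G\neq0$.
\end{definition}

A surface which meets another surface $S'$ is negligible: take for $\sA$ a power of $\sO_X(S')$. A surface with $\hat S$ projective is not negligible, since $G$ would be numerically trivial. The next lemma is a variant of \cite[Prop.~1.1]{CDP98}.

\begin{lemma}\label{lem:GV}
Let $D$ be an effective divisor all of whose components are negligible, and let $B$ be a vector bundle on $X$. Then $H^i(D,B\otimes\sM)=0$ for all $i$ and general $\sM\in\Pico(X)$.
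\end{lemma}

\begin{proof}
Let $S$ be a component of $D$ and $B'$ a vector bundle on $X$. The finite-dimensional spaces $H^0(\hat S,\nu^*B'(-kG))$ decrease with $k$ and have intersection zero. Hence $H^0(S,B'\otimes\sA^{-k})=0$ for $k\gg0$. By semicontinuity, $H^0(S,B'\otimes\sM)=0$ for general $\sM$.

The sheaf $\sO_D$ has a finite filtration with quotients of the form $\sO_X(-D')|_S$, so the case $i=0$ follows. Serre duality on $D$ gives the case $i=2$, and then (\ref{eq:RR}) gives the case $i=1$.
\end{proof}

For $b_2(X)=0$, the vanishing below is \cite[Thm.~2.1]{CDP20}. We include a short proof under (H), along similar lines.

\begin{proposition}\label{prop:pencil}
Suppose that there is a non-holomorphic meromorphic map $\varphi:X\dashrightarrow\bP_1$. Then every surface in $X$ is negligible, and $H^i(X,B\otimes\sM)=0$ for every vector bundle $B$, all $i$ and general $\sM$. In particular $c_3(X)=r(X)=0$.
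\end{proposition}

\begin{proof}
Let $D_t\in|\sA|$, $t\in\bP_1$, be the pencil without fixed components defined by $\varphi$, and let $z$ be a base point. Resolve $\varphi$ by $\hat X\to X$, and let $\hat X\to C'\to\bP_1$ be the Stein factorization. The fiber of $\hat X$ over $z$ maps onto $C'$. Hence all $D_t$ are connected, and for $t$ outside a finite set $\Sigma_0\neq\emptyset$ every component of $D_t$ contains $z$. It follows that every surface in $X$ meets another one. So all surfaces are negligible and $r(X)=0$.

The set $\Sigma(B)=\{t: H^0(D_t,B)\ne0\}$ is analytic. It contains $\Sigma(B\otimes\sA^{-1})$, because the equation of another member of the pencil is not a zero divisor on $D_t$. By Lemma \ref{lem:GV} we can choose $\sM$ such that $\Sigma(B\otimes\sM)$ misses $\Sigma_0$ and is therefore finite. For $t\notin\Sigma_0$, the proof of that lemma gives $H^0(D_t,B\otimes\sM\otimes\sA^{-k})=0$ for $k\gg0$. Thus $\Sigma(B\otimes\sM)$ is empty for some $\sM\in\Pico(X)$. Since $\bP_1$ is compact, it is empty for general $\sM$.

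Apply this also to $B^*\otimes\omega_X\otimes\sA$. By Serre duality and (\ref{eq:RR}), for general $\sM$ the bundle $B\otimes\sM$ has no cohomology on any $D_t$. It therefore has none on the total space $Y\subset X\times\bP_1$ of the pencil. The ideal of $Y$ is $\sA^{-1}\boxtimes\sO(-1)$, so $H^i(X,B\otimes\sM)=H^i(Y,B\otimes\sM)=0$. Finally $\et(X)=\sum_k(-1)^k\chi(X,\Omega^k_X)=0$.
\end{proof}

\section{General structure of the fibers}

In this section and the next two, $a(X)=1$ and the algebraic reduction $f:X\to C$ is holomorphic. Its fibers are connected. Fix $c\in C$ and a small disc $\Delta$ around $c$ with coordinate $t$, such that $f$ is smooth over $\bar\Delta\setminus\{c\}$ and the inclusion of $X_c$ in $U=f^{-1}(\Delta)$ is a homotopy equivalence. We write $F$ for any fiber over $\bar\Delta\setminus\{c\}$.

\begin{lemma}\label{lem:top}
\begin{enumerate}
\item $\et(F)=0$, and every connected finite \'etale cover of $F$ has $b_1\le4$.
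\item $H^1(U,\bQ)$ is non-zero and injects into $H^1(F,\bQ)$.
\item $\et(X_c)$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The assertion is topological, so we may take $F$ sufficiently general. Then $\kappa(F)\le0$ by \cite[Thm.~12.1]{Ue75}. By (H), $c_1(F)$ is torsion and $c_2(F)=c_2(X)\cdot F=0$. By classification, $F$ is a torus, a hyperelliptic surface, a Kodaira surface, or a surface of class VII with $b_2=0$. The same reasoning applies to its finite \'etale covers.

(2) The space $H_1(U\setminus X_c,\bQ)$ surjects onto $H_1(U,\bQ)$. It is generated by $H_1(F,\bQ)$ and the boundary of a small disc transversal to a component of $X_c$. This boundary is zero in $U$, which proves the injectivity. It holds for every $c$, so a non-zero section of $R^1f_*\bQ$ has a non-zero germ at every point of $C$. Such a section exists, because the second map in the exact sequence
$$H^0(C,R^1f_*\bQ)\to H^2(C,\bQ)\to H^2(X,\bQ)$$
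vanishes by (H).

(3) We use the classical semi-characteristic argument, with rational coefficients. Let $M=\partial U$. The image of $H^3(\bar U,M)\to H^3(\bar U)$ carries a non-degenerate skew form, so it has even dimension. Truncating the cohomology sequence of $(\bar U,M)$ at this image and using Lefschetz duality, we get
$$\et(U)\equiv b_0(M)+b_1(M)+b_2(M)\pmod 2.$$
By the Wang sequence, the right hand side is congruent to $\dim\ker(\Theta-1)$, where $\Theta$ is the monodromy on $H^2(F)$. The number $b_2(F)=2b_1(F)-2$ is even, and an orthogonal transformation satisfies $\det\Theta=(-1)^{{\rm rk}(\Theta-1)}$. So it suffices to see that $\det\Theta=1$.

For a torus this follows from $H^2=\bigwedge^2H^1$. For a hyperelliptic or a primary Kodaira surface, the image of $\bigwedge^2H^1\to H^2$ is an invariant isotropic subspace of half the dimension, which forces $\det\Theta=1$. In the remaining cases $H^2(F)=0$.
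\end{proof}

\begin{notation}
By Lemma \ref{lem:top}(2) we can fix a surjection $u:\pi_1(U)\to\bZ$, and $u$ is non-zero on $\pi_1(F)$. For $\lambda\in\mathbb C^*$, let $\bL_\lambda$ be the local system on $U$ with monodromy $\lambda^u$, and let $\sL_\lambda=\bL_\lambda\otimes\sO_U$. We write $\bL$ and $\sL$ when $\lambda$ is a root of unity of sufficiently large prime order $p$. Note that $\bL^*=\bar\bL$.
\end{notation}

\begin{lemma}\label{lem:acyclic}
All the groups $H^i(F,\bL)$ and $H^q(F,\Omega_F^k\otimes\sL)$ vanish. The natural maps $H^i_c(U,\bL)\to H^i(U,\bL)$ are isomorphisms.
\end{lemma}

\begin{proof}
The $\bZ/p$-cover $F'\to F$ defined by $\bL$ is connected. A non-trivial rational representation of $\bZ/p$ has dimension at least $p-1>4$, so $\bZ/p$ acts trivially on $H^1(F',\bQ)$. Hence $H^i(F,\bL)=0$ for $i=0,1$. The same holds for $i=3,4$ by duality, and then for $i=2$ because $\et(F)=0$.

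The Fr\"olicher spectral sequence of the compact surface $F'$ degenerates at $E_1$. Taking eigenspaces gives the second vanishing. Finally, $\partial U$ is a bundle over the circle with fiber $F$, so $H^*(\partial U,\bL)=0$. This gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:negl}
If all components of $X_c$ are negligible, then $\et(X_c)=0$. This applies in particular to every reducible fiber.
\end{proposition}

\begin{proof}
The bundle $\Omega^k_X|_F$ is an extension of $\Omega_F^k$ by $\Omega_F^{k-1}$. By Lemma \ref{lem:acyclic}, the coherent sheaves $R^qf_*(\Omega^k_U\otimes\sL)$ on $\Delta$ are therefore supported at $c$. So the spaces $H^q(U,\Omega_U^k\otimes\sL)$ have finite dimension.

Consider the Koszul complex $K^\bullet=(\Omega_U^\bullet,\,f^*dt\wedge\cdot)$. Its cohomology sheaves $\sH^i$ are coherent and supported on $X_c$. The complex $K^\bullet\otimes\sL$ has the same terms as the holomorphic de Rham resolution of $\bL$. Hence
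$$\et(X_c)=\chi(U,\bL)=\sum_k(-1)^k\chi(U,\Omega^k_U\otimes\sL)=\sum_i(-1)^i\chi(\sH^i\otimes\sL).$$
The $\sH^i$ have compact support, so the last sum does not change when the line bundle is deformed. We may thus replace $\sL$ first by $\sL_1=\sO_U$ and then by a general $\sM\in\Pico(X)$.

By Lemma \ref{lem:GV} for the divisor $X_c$ and by Nakayama's lemma, all $R^qf_*(\Omega_X^k\otimes\sM)$ vanish at $c$. So $Rf_*(K^\bullet\otimes\sM)$, which is supported at $c$, is zero. Hence the sum vanishes.
\end{proof}

\section{Irreducible fibers}

In this section and the next, the support $S$ of $X_c$ is irreducible. The following argument imitates the use of weights in mixed Hodge theory, but it needs no K\"ahler assumption.

\begin{proposition}\label{prop:types}
We have $\et(S)=2h^0(\hat S,\bL)-h$, where
$$h^1(\hat S,\bL)\le h\le h^1(\hat S,\sL)+h^1(\hat S,\sL^*).$$
\end{proposition}

\begin{proof}
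Put $h_i=\dim H_i(S,\bL)$. By conjugation and duality, this is also the dimension of $H_i(S,\bL^*)$ and of $H^i(S,\bL)$. Poincar\'e duality on $U$ and Lemma \ref{lem:acyclic} give
$$H_i(S,\bL)\simeq H_c^{6-i}(U,\bL)\simeq H^{6-i}(U,\bL)\simeq H^{6-i}(S,\bL).$$
Hence $h_0=h_1=0$ and $h_2=h_4$, so that $\et(S)=2h_4-h$ with $h=h_3$. Moreover the intersection pairing in $U$,
\begin{equation}\label{eq:pair}
H_3(S,\bL)\times H_3(S,\bL^*)\to\mathbb C,
\end{equation}
is perfect.

Let $Z={\rm Sing}\,S$ and $A=\nu^{-1}(Z)$. Both have complex dimension at most one, and $H_i(\hat S,A;\bL)=H_i(S,Z;\bL)$. Thus $H_4(S,\bL)=H_4(\hat S,\bL)$, and there are injections
$$H_3(\hat S,\bL)\hookrightarrow H_3(S,\bL)\hookrightarrow H_3(\hat S,A;\bL).$$
This gives $h_4=h^0(\hat S,\bL)$ and the lower bound for $h$.

For the upper bound, let $\xi\in H_3(S,\bL)$. Represent its image in $H_3(\hat S,A;\bL)$ by a subanalytic $3$-chain $\gamma$ with boundary in $A$, and view $\gamma$ as an $\bL$-valued current of degree one on $\hat S$. A $3$-chain in $A$ or in $Z$ is zero as a current. Therefore $\xi$ determines $\gamma$ up to an exact current, and $\nu_*\gamma$ is a closed current on $U$ which represents the class of $\xi$ in $H^3_c(U,\bL)$.

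The current $d\gamma$ is integration over a chain in $A$, so it has type $(1,1)$. Hence $\bar\partial\gamma^{0,1}=0$, and we obtain a linear map
$$H_3(S,\bL)\to H^1(\hat S,\sL),\qquad \xi\mapsto[\gamma^{0,1}].$$
Let $W$ be its kernel. If $\xi\in W$, write $\gamma^{0,1}=\bar\partial\phi$. Then $\gamma-d\phi$ has type $(1,0)$. So $\xi$ is represented by $\nu_*(\gamma-d\phi)$, a closed current of type $(2,1)$ with compact support. Define $W'\subset H_3(S,\bL^*)$ in the same way.

By the Dolbeault lemma, the Hodge filtration can be computed with currents or with smooth forms. So the image in $H^3(U,\bL^*)$ of an element of $W'$ is represented by a smooth form with components of types $(3,0)$ and $(2,1)$. A current of type $(2,1)$ vanishes on such a form. Thus $W$ and $W'$ are orthogonal under (\ref{eq:pair}), and
$$\big(h-h^1(\hat S,\sL)\big)+\big(h-h^1(\hat S,\sL^*)\big)\le\dim W+\dim W'\le h.\qedhere$$
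\end{proof}

Recall the adjunction formula for the Gorenstein surface $S$ (compare \cite[Sect.~4]{CDP20}):
\begin{equation}\label{eq:adj}
\nu^*\omega_S\simeq\omega_{\hat S}(D).
\end{equation}
Here $D$ is the strict transform of the conductor divisor plus an exceptional divisor. It is effective because the desingularization is minimal. If $D=0$, then $S$ has at most rational double points. By (H), the bundle $\omega_S=\omega_X(S)|_S$ is numerically trivial.

\begin{corollary}\label{cor:values}
If $\hat S$ is birationally ruled over a curve of genus $g\ge0$, then $\et(S)=2-2g$. Otherwise $\et(S)=0$.
\end{corollary}

\begin{proof}
(a) Let $\hat S$ be birationally ruled. By the Hodge decomposition, the two bounds in Proposition \ref{prop:types} agree. As $\hat S$ has the fundamental group of the base curve,
$$\et(S)=2h^0(\hat S,\bL)-h^1(\hat S,\bL)=2-2g.$$

(b) Let $\hat S$ be of class VII, so that $b_1(\hat S)=h^1(\hat S,\sO_{\hat S})=1$. If $\bL$ is non-trivial on $\hat S$, the associated cyclic cover is again of class VII and has $h^1(\sO)=1$. Hence $h^1(\hat S,\sL)=h^1(\hat S,\sL^*)=0$, and $\et(S)=0$. If $\bL$ is trivial on $\hat S$, then $1\le h\le2$ and $\et(S)\in\{0,1\}$. We conclude by Lemma \ref{lem:top}(3).

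(c) Let $\kappa(\hat S)\ge0$. By Proposition \ref{prop:negl} we may assume that $S$ is not negligible. Choose $m>0$ with $\omega_X(S)^{m}\in\Pico(X)$ and such that there is a divisor $G\in|mK_{\hat S}|$. Then (\ref{eq:adj}) forces $G+mD=0$. So $K_{\hat S}$ is torsion and $S$ has at most rational double points. By (\ref{eq:RR}), $\chi(\sO_{\hat S})=\chi(\sO_S)=0$. Thus $\hat S$ is a torus, a hyperelliptic surface or a Kodaira surface. These contain no rational curves, so $S=\hat S$ and $\et(S)=0$.
\end{proof}

\section{Ruled surfaces of genus at least two}

This section proves the following.

\begin{proposition}\label{prop:ruled}
The surface $\hat S$ is not birationally ruled over a curve of genus $g\ge2$.
\end{proposition}

We need two lemmas. The first bounds the genus of the curves along which $S$ is singular.

\begin{lemma}\label{lem:genus}
Suppose that $\hat S$ is projective, and let $\Gamma\subset{\rm Sing}\,S$ be an irreducible reduced curve. Then $h^1(\Gamma,\sL)\le1$. If $u$ is non-zero on $\pi_1(S\setminus\Gamma)$, then $h^1(\Gamma,\sL)=0$.
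\end{lemma}

\begin{proof}
On $\hat S$, a non-zero section of a numerically trivial line bundle has no zeroes. A holomorphic section of a unitary flat line bundle on $\hat S$ is flat, by the maximum principle. Hence $H^0(S,\sL_\mu)=0$ for $|\mu|=1$, $\mu\ne1$. By Serre duality, $H^2(S,\sL_\mu)\ne0$ implies $\sL_\mu|_S\simeq\omega_S$, which can then happen for at most one $\mu$ of modulus one. Since $\chi(S,\sL)=\chi(S,\sO_S)=0$, we obtain $H^*(S,\sL)=0$. Therefore
$$H^1(\Gamma,\sL)^*\simeq H^2(S,\sI_\Gamma\otimes\sL)^*\simeq{\rm Hom}(\sI_\Gamma,\omega_S\otimes\sL^*).$$

The ideal $\sI_\Gamma$ contains the conductor ideal $\sH om(\eta_*\sO_{\tilde S},\sO_S)$. The Cohen--Macaulay sheaf $\eta_*\sO_{\tilde S}$ is reflexive on the Gorenstein surface $S$. So $\sH om(\sI_\Gamma,\sO_S)\subset\eta_*\sO_{\tilde S}$, and the space above embeds into $H^0(\hat S,\nu^*(\omega_S\otimes\sL^*))$. It has dimension at most one, and a non-zero element trivializes $\omega_S\otimes\sL^*$ over $S\setminus\Gamma$.

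Suppose that such elements exist for two roots of unity $\lambda,\lambda'$ of distinct large prime orders. Their quotient trivializes $\sL_{\lambda/\lambda'}$ over $S\setminus\Gamma$. It extends to $\hat S$ and so is flat. This is impossible if $u$ is non-zero on $\pi_1(S\setminus\Gamma)$.
\end{proof}

Now let $T$ be a reduced divisor in a smooth threefold $Y$, and let $\Gamma\subset T$ be an irreducible compact curve. A transversal slice of $T$ at a general point of $\Gamma$ is a plane curve germ, which we call the \emph{transversal type}. As the point moves, the branches of this germ form a finite covering $\Gamma^\sharp\to\tilde\Gamma$ of the normalization of $\Gamma$, where $\Gamma^\sharp$ is smooth, compact and possibly disconnected.

On the normalization of $T$, the multiplicity of the conductor along the curve traced by a branch $\beta$ is given by the classical formula
$$c(\beta)=2\delta(\beta)+\sum_{\beta'\ne\beta}\beta\cdot\beta'.$$
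It has the following consequence:
\begin{equation}\label{eq:type}
\begin{array}{c}
\text{if two branches have $c(\beta)=2$, then the transversal type}\\
\text{is a tacnode $y^2=x^4$ or an ordinary triple point.}
\end{array}
\end{equation}

\begin{lemma}\label{lem:disc}
Assume $K_Y\cdot\Gamma=0$. Put $\varepsilon=2-2p_a(\Gamma)$, and let $b$ be the degree of the ramification divisor of $\Gamma^\sharp\to\tilde\Gamma$.
\begin{enumerate}
\item If $\Gamma$ is a local complete intersection and the transversal type is an ordinary triple point, then $b\le6\varepsilon+4\,T\cdot\Gamma$.
\item If $\Gamma$ is smooth and the transversal type is a tacnode, then $b\le4\varepsilon+3\,T\cdot\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sI\subset\sO_Y$ be the ideal of $\Gamma$. The bundle $N^*=\sI/\sI^2$ has degree $\varepsilon$, and the sheaves $\sI^k/\sI^{k+1}=S^kN^*$ have no torsion on $\Gamma$.

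(1) The equation of $T$ lies in $\sI^3$ and defines a binary cubic form, a section of $S^3N^*\otimes\sO(T)$. Its roots correspond to the branches. Its discriminant is a non-zero section of $(\det N^*)^6\otimes\sO(4T)$. On $\tilde\Gamma$ the form is locally a function times a monic cubic polynomial, and the discriminant of such a polynomial is divisible by that of the normalized covering. This gives the bound.

(2) The quadratic form defined by the equation has generic rank one. So it is a non-zero section of $P^2\otimes\sO(T)$ for a line subbundle $P\subset N^*$, and
$$2\deg P+T\cdot\Gamma\ge0.$$
Let $\sJ\subset\sI$ be the preimage of $P$. In suitable local coordinates $x,y,z$ we have $\sI=(x,y)$ and $\sJ=(y,x^2)$. The rank two bundle $Q=\sJ/\sI\sJ$ is an extension of $P$ by $(N^*/P)^2$, so it has degree $2\varepsilon-\deg P$.

The transversal type is not a cusp, so the coefficient of $x^3$ in the equation vanishes identically on $\Gamma$. The equation therefore lies in $\sJ^2$ and defines a section
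$$a_0(z)y^2+a_1(z)x^2y+a_2(z)x^4$$
of $S^2Q\otimes\sO(T)$. Its two roots are generically distinct and correspond to the branches. Hence $b$ is at most the degree of its discriminant, which is
$$2\deg Q+2\,T\cdot\Gamma=4\varepsilon-2\deg P+2\,T\cdot\Gamma\le4\varepsilon+3\,T\cdot\Gamma.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ruled}]
Suppose that $\hat S$ has a ruling over a curve of genus $g\ge2$. Call a divisor on $\hat S$ \emph{vertical} if it is supported in fibers of the ruling. Its components are then smooth rational curves.

By (\ref{eq:adj}), $D\equiv-K_{\hat S}$ has degree two on the fibers. A non-vertical component $H$ of multiplicity one in $D$ would satisfy $2p_a(H)-2=-(D-H)\cdot H\le0$, contrary to $p_a(H)\ge g$. So, as in \cite[Sect.~7]{CDP20},
$$D=2C_0+(\text{vertical divisor})$$
with a section $C_0$, which has genus $g$.

\medskip\noindent{\it Step 1: $u$ vanishes on $\pi_1(\hat S)$.}
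Suppose not. Then $u$ is non-zero on $\pi_1(C_0)$, so $\Gamma=\nu(C_0)$ is a curve whose normalization is not rational. It lies in ${\rm Sing}\,S$ because $C_0\subset D$. Also $u$ is non-zero on $\pi_1(S\setminus\Gamma)$, since $\pi_1(\hat S\setminus\nu^{-1}\Gamma)$ surjects onto $\pi_1(\hat S)$. Lemma \ref{lem:genus} gives $1-p_a(\Gamma)=\chi(\Gamma,\sL)\ge0$, so $\Gamma$ is a smooth elliptic curve.

The map $C_0\to\Gamma$ is therefore ramified and has degree at least two. By (\ref{eq:type}), Lemma \ref{lem:disc} applies to $T=S$, with $\varepsilon=T\cdot\Gamma=0$. It gives $b=0$, a contradiction.

\medskip\noindent{\it Step 2: the infinite cyclic covering.}
Let $\psi:U'\to U$ be the covering defined by $u$, and let $\tau$ generate its group. By Step 1, $\nu$ lifts to $\nu_0:\hat S\to U'$. Put $S_0=\nu_0(\hat S)$ and $S_k=\tau^k(S_0)$. These compact surfaces are pairwise distinct, and $\psi^*S=\sum_kS_k$ is connected.

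The map $S_0\to S$ is finite and bimeromorphic. So (\ref{eq:adj}) for $S_0$ reads $\nu_0^*\omega_{S_0}\simeq\omega_{\hat S}(D_0)$ with $D_0\ge0$. For $k\neq0$ put $G_k=\nu_0^*S_k$. These divisors are effective. Almost all of them are zero, but not all, and $G_k\neq0$ if and only if $G_{-k}\ne0$. By adjunction,
$$D=D_0+\sum_{k\ne0}G_k.$$

For $x\in\mathbb C$ with $|x|=1$, set $G(x)=\sum_{k\ne0}(x^k-1)G_k$. Since $\psi^*S$ is numerically trivial, $G(x)\equiv\sum_{k\in\bZ}x^k\nu_0^*\sO(S_k)$. Triple intersection numbers of compact divisors in $U'$ are symmetric and $\tau$-invariant. Hence
\begin{equation}\label{eq:iso}
G(x)\cdot G(\bar x)=\sum_{j,k}x^{j-k}\,S_0S_jS_k=\sum_ix^i\sum_kS_{-k}S_iS_0=0.
\end{equation}
We shall combine this with the following observation.

\smallskip
$(*)$ {\it Let $V_k$, $k\neq0$, be effective vertical divisors, almost all zero, and let $V(x)=\sum(x^k-1)V_k$. If $V(x)\cdot V(\bar x)=0$ for all $|x|=1$, then $V_k\cdot C_0>0$ whenever $V_k\ne0$.}
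\smallskip

Indeed, by Zariski's lemma the real and imaginary parts of $V(x)$ are linear combinations of full fibers. The functions $x^k-1$ are linearly independent, so the same holds for each $V_k$.

Put $\Gamma=\nu_0(C_0)$. If $\Gamma$ is a curve, its translates are distinct, so it maps birationally onto $\psi(\Gamma)\subset{\rm Sing}\,S$. As $\psi^*\sL$ is trivial, Lemma \ref{lem:genus} then gives
\begin{equation}\label{eq:pa}
p_a(\Gamma)\le h^1(\psi(\Gamma),\sL)\le1.
\end{equation}

\medskip\noindent{\it Step 3: some $G_n$ contains $C_0$.}
Otherwise all $G_k$ are vertical. Choose $n$ with $G_n\neq0$. By (\ref{eq:iso}) and $(*)$, both $G_n\cdot C_0$ and $G_{-n}\cdot C_0$ are positive. So $\Gamma$ is a curve and
$$S_0\cdot\Gamma=-\sum_{k\ne0}S_k\cdot\Gamma\le-2.$$

Each translate of $\Gamma$ lies in only one $S_k$. Hence the curve $S_0\cap S_n$ is not contained in $\psi^{-1}(\psi(\Gamma))$. The connected set $S_0\setminus\psi^{-1}(\psi(\Gamma))$ therefore meets its translate by $\tau^n$, and $u$ is non-zero on $\pi_1(S\setminus\psi(\Gamma))$. By Lemma \ref{lem:genus} and (\ref{eq:pa}), $\Gamma\simeq\bP_1$.

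The map $C_0\to\Gamma$ thus has degree $d\ge2$ and ramification degree $2g-2+2d\ge6$. But $C_0$ has multiplicity two in $D_0$. So (\ref{eq:type}) and Lemma \ref{lem:disc} apply to $T=S_0$ and give $b\le\max(12-8,\,8-6)=4$, a contradiction.

\medskip\noindent{\it Step 4: the intersection numbers.}
Fix $n$ with $C_0\subset G_n$. Write $D_0=aC_0+D_0'$ with $D_0'\ge0$ vertical. Then $a\le1$, and
\begin{equation}\label{eq:deg}
\nu_0^*\omega_{S_0}\cdot C_0=2g-2+(a-1)C_0^2+D_0'\cdot C_0.
\end{equation}
If $\Gamma$ were a point, the left hand side would vanish and $C_0^2$ would be negative, which is impossible. So $\Gamma$ is a curve in $S_0\cap S_n$.

The curve $\tau^{-n}\Gamma\subset S_{-n}\cap S_0$ differs from $\Gamma$. It is the image of a component $R\ne C_0$ of $G_{-n}$. This component is vertical, so $\Gamma$ is rational and $C_0\to\Gamma$ has degree at least two.

Along $\Gamma$, the divisor $\psi^*S$ thus has at least two branches coming from $C_0$ and a further one in $S_n$. By (\ref{eq:type}) its transversal type is an ordinary triple point. Consequently:
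\begin{itemize}
\item $C_0\to\Gamma$ has degree two, and the transversal type of $S_0$ is a node;
\item $a=1$, and $C_0$ has multiplicity one in $G_n$;
\item $S_n$ is smooth at the general point of $\Gamma$, and no $S_k$ with $k\ne0,n$ contains $\Gamma$.
\end{itemize}
By (\ref{eq:pa}), $\Gamma$ is smooth or has a single node or cusp. Lemma \ref{lem:disc}(1) for $T=\psi^*S$ gives $6\le b\le6\varepsilon$, so $\Gamma\simeq\bP_1$.

Put $s_k=S_k\cdot\Gamma$. Then $\sum s_k=0$, and $s_k\ge0$ for $k\ne0,n$. Since $\omega_{S_0}\equiv S_0|_{S_0}$, equation (\ref{eq:deg}) gives $s_0\ge g-1\ge1$. The surface $S_0$ is generically smooth along $\tau^{-n}\Gamma$, so $R$ maps birationally onto this curve and $R\not\subset D_0$. Hence
$$s_n=S_0\cdot\tau^{-n}\Gamma=(K_{\hat S}+D_0)\cdot R\ge-2-R^2+C_0\cdot R\ge-1.$$
For the last inequality, note that either $R^2<0$, or $R$ is a full fiber and meets $C_0$. All these inequalities must therefore be equalities:
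$$g=2,\qquad s_0=1,\qquad s_n=-1,\qquad s_k=0\quad(k\ne0,n).$$
We have $G_k\cdot C_0=2s_k$ and $G_k\cdot R=s_{k+n}$. In particular the vertical divisor $G_{-n}$ is disjoint from $C_0$. So $C_0\cdot R=0$, and equality above gives $R^2=-1$.

We claim that $C_0^2=-5$. Let $\sigma$ be the blow-up of $U'$ along $\Gamma$, with exceptional divisor $E$. The conormal bundle $N^*$ of $\Gamma$ has degree two. The equation of $S_0$ defines a section of $S^2N^*\otimes\sO(S_0)$, whose discriminant has degree $4+2s_0=6$. It vanishes at the six branch points of $C_0\to\Gamma$, so all its zeroes are simple.

The strict transform $\sigma^*S_0-2E$ therefore cuts out on $E$ a smooth curve which contains no fiber. So the strict transform is smooth along this curve and finite over $S_0$. Over a neighborhood of $\Gamma$ it thus coincides with $\hat S$, and the curve is $C_0$. Hence
$$C_0^2=E^2\cdot(\sigma^*S_0-2E)=-s_0-2\deg N^*=-5.$$

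\medskip\noindent{\it Step 5: conclusion.}
Put $V_n=G_n-C_0$, $V_{-n}=G_{-n}+R$, and $V_k=G_k$ for the other $k\neq0$. These divisors are effective and vertical. With $w=x^n-1$ we have
$$V(x)=G(x)-wC_0+\bar wR,\qquad G(x)\cdot C_0=-2w,\qquad G(x)\cdot R=\bar w.$$
Using (\ref{eq:iso}) we get
$$V(x)\cdot V(\bar x)=|w|^2\,(4+2+C_0^2+R^2)=0.$$
But $V_{-n}$ is non-zero and disjoint from $C_0$. This contradicts $(*)$.
\end{proof}

\section{Proof of Theorem \ref{MT2}}

Proposition \ref{prop:main} follows from Proposition \ref{prop:negl} for reducible fibers, and from Corollary \ref{cor:values} and Proposition \ref{prop:ruled} for irreducible ones.

Let $X$ be as in Theorem \ref{MT2}. By Proposition \ref{prop:pencil} we may assume that every meromorphic function on $X$ is a holomorphic map to $\bP_1$. Then $a(X)=1$. Indeed, two algebraically independent functions would define a surjection $(\varphi_1,\varphi_2):X\to\bP_1\times\bP_1$, and for a general point $z\in X$ the function $(\varphi_1-\varphi_1(z))/(\varphi_2-\varphi_2(z))$ would be indeterminate at $z$. The Stein factorization of any non-constant function is therefore a holomorphic algebraic reduction $f:X\to C$.

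Let $S\subset X$ be a rational surface. It is not negligible, so it meets no other surface. Hence $S$ is the support of a fiber, and no surface in $X$ maps onto $C$. If $S$ were normal, $\pi_1(\hat S)\to\pi_1(S)$ would be surjective and $S$ would be simply connected, contrary to Lemma \ref{lem:top}(2). So $S$ is non-normal. In particular it lies over a critical value of $f$, and $r(X)$ is finite.

The smooth fibers have Euler characteristic zero. Proposition \ref{prop:main} now gives
$$c_3(X)=\et(X)=\sum_{c\in C}\et(X_c)=2\,r(X).$$
Since $c_1(X)=0$ in $H^2(X,\bQ)$, Riemann--Roch yields $\chi(X,T_X\otimes\sM)=c_3(X)/2=r(X)$. \qed

\begin{remark}
Under (H), every value of $r(X)$ occurs. The fibration of $S^6$ described in \cite{En26} has irreducible fibers, and exactly one of them is rational: a del Pezzo surface of degree six with opposite sides of its hexagon identified. Pull it back by a connected covering of $\bP_1$ of degree $r\ge1$ which is branched only over regular values. The result is a smooth threefold, finite over the original one, so its only surfaces are the supports of fibers. Its canonical bundle differs from the pull-back of the original one by a sum of fibers. It therefore satisfies (H), and it contains exactly $r$ rational surfaces.
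\end{remark}

\end{document}
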